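# Distinct products: a counterexample to a conjecture of Erdős and Szemerédi, and the existence of the limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(N)$ be the maximum of $|A||B|$ over sets $A,B\subseteq\{1,\dots,N\}$ for which the products $ab$ are all distinct. Szemerédi proved that $M(N)\ll N^2/\log N$, and in 1976 Erdős and Szemerédi conjectured that $M(N)\sim N^2/\log N$. We disprove this conjecture. We also prove that $M(N)\sim cN^2/\log N$ for a constant $c$, answering a question of Erdős. We give a variational formula for $c$ and show that $31/30\le c\le 6-4\log 2$.

## 1. Introduction

Call a pair $(A,B)$ of sets of positive integers *direct* if $(a,b)\mapsto ab$ is injective on $A\times B$. Equivalently, the ratio sets $A/A$ and $B/B$ share no element other than $1$. Let $M(N)$ be the maximum of $|A||B|$ over direct pairs of subsets of $\{1,\dots,N\}$. Throughout, $L=\log N$.

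### Previous results

Take $B$ to be the primes in $(N/L,N]$, and $A$ the integers up to $N$ divisible by none of them. This classical example gives $M(N)\ge(1-o(1))N^2/L$. Szemerédi [7] proved Erdős's conjecture that $M(N)\ll N^2/L$. Two questions remained.

* Erdős [3] asked whether $M(N)L/N^2$ has a limit, and what its value is. See also [2, Problem 490].
* Erdős and Szemerédi [4], who gave a simpler proof of Szemerédi's theorem, conjectured that $M(N)\le(1+\varepsilon)N^2/L$ for every $\varepsilon>0$ and all large $N$.

To my knowledge both questions have remained open, and no lower bound with a constant greater than $1$ was known.

### New results

**Theorem 1.** $M(N)\ge\left(\frac{31}{30}-o(1)\right)N^2/\log N$. In particular, the Erdős–Szemerédi conjecture is false.

The second theorem involves two constants. For a finite set $P$ of primes, let $\langle P\rangle$ be the set of positive integers with all prime factors in $P$, and put
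$$\Psi(y;P)=|\langle P\rangle\cap[1,y]|,\qquad Z(P)=\sum_{m\in\langle P\rangle}\frac1m=\prod_{p\in P}\Big(1-\frac1p\Big)^{-1}.$$

A *system* over a finite set $S$ of primes consists of two finite sequences $U_1,U_2,\dots$ and $V_1,V_2,\dots$ of subsets of $\langle S\rangle$ such that:

* $|U_i|=i$ and $|V_j|=j$;
* the sequences $x_i=\max U_i$ and $y_j=\max V_j$ are increasing;
* every pair $(U_i,V_j)$ is direct.

Its *value* is
$$\frac1{Z(S)}\sum_i\frac1{x_i}\sum_j\frac1{y_j}.$$
Let $\lambda$ be the supremum of the values of all systems, over all $S$.

Next, let $\mathcal E$ be the family of finite unions of intervals $(a,b]$ with $0\le a<b<\infty$. Take a Poisson process on $(0,\infty)$ with intensity $ds/s$. For $E\in\mathcal E$, let $X_E$ be the sum of its points in $E$, and put $\varphi_E(t)=\Pr(t-X_E\in E)$. With $\gamma$ denoting Euler's constant, define
$$\kappa=e^\gamma\sup_{E\in\mathcal E,\ E\subseteq(0,1]}\varphi_E(1)\,\varphi_{(0,1]\setminus E}(1).$$

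**Theorem 2.** We have
$$\lim_{N\to\infty}\frac{M(N)\log N}{N^2}=\lambda\kappa .$$
Moreover $\frac{31}{30}\le\lambda\le2$ and $1\le\kappa\le3-2\log2$. In particular, $M(N)<3.23\,N^2/\log N$ for all large $N$.

I do not determine the numerical value of $\lambda\kappa$.

### Method and credit

The starting point is the work of Pór and Wood [6] on $k$-multiplicative Sidon sets. These are the sets $A$ for which $(\{1,\dots,k\},A)$ is direct. Pór and Wood write each integer as a smooth part times a rough part, and observe that the problem splits into independent problems, one for each rough part.

We apply this decomposition to both sets at once. We also let the pattern of smooth parts depend on the size of the rough part, using patterns that are not nested. This is essential: if the $U_i$ are nested and the $V_j$ are nested, the products $x_iy_j$ are distinct, so the value is at most $1$.

The first half of the proof of Lemma 6 adapts the argument of [4]. We use Mertens' theorems and the prime number theorem with its classical error term [5]. We also use the standard fact [1, Chapter 4] that $X_{(0,1]}$ has density $e^{-\gamma}\rho(t)$. Here $\rho$ is Dickman's function, which equals $1$ on $[0,1]$ and $1-\log t$ on $[1,2]$.

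## 2. The counterexample

**Lemma 3.** Take a system over $S$, and let $P,Q,S$ be pairwise disjoint finite sets of primes. Then
$$M(N)\ge\sum_i\Psi(N/x_i;P)\sum_j\Psi(N/y_j;Q).$$

*Proof.* Put $U_0=V_0=\emptyset$. Let $i(m)$ be the number of $i$ with $mx_i\le N$, and let $j(n)$ be the number of $j$ with $ny_j\le N$. Define
$$A=\bigcup_{m\in\langle P\rangle}mU_{i(m)},\qquad B=\bigcup_{n\in\langle Q\rangle}nV_{j(n)}.$$
These are disjoint unions contained in $[1,N]$. Their sizes are the two sums in the statement.

Suppose that $(mu)(nv)=(m'u')(n'v')$. Unique factorisation gives $m=m'$, $n=n'$ and $uv=u'v'$. Since $(U_{i(m)},V_{j(n)})$ is direct, $u=u'$ and $v=v'$. ∎

*Proof of Theorem 1.* Take $S=\{2,3,5\}$, so that $Z(S)=15/4$. Put
$$\mathcal X=\{2^a:a\ge1\}\cup\{5^b:b\ge0\},\qquad \mathcal Y=\{3^a10^b:a,b\ge0\}=\{1,3,9,10,27,\dots\}.$$
Their reciprocal sums are $9/4$ and $5/3$.

Let $x_i$ be the $i$-th smallest element of $\mathcal X$. With $k=\lfloor\log_5x_i\rfloor$, define
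$$U_i=\{2^a:a\ge1,\ 2^a\le x_i\}\cup\{3^{k-b}5^b:0\le b\le k\}.$$
Then $|U_i|=i$ and $\max U_i=x_i$. The first four sets are $\{1\}$, $\{1,2\}$, $\{1,2,4\}$ and $\{2,3,4,5\}$.

For $j\ne3$, let $V_j$ consist of the $j$ smallest elements of $\mathcal Y$. Put
$$V_3=\{1,5,6\}.$$

We check that every pair $(U_i,V_j)$ is direct. Write $v_p$ for the $p$-adic valuation. The function $v_2-v_5$ is injective on $U_i$ and vanishes on $\mathcal Y$. This deals with $j\ne3$.

For $j=3$ we must show that none of $5$, $6$, $6/5$ lies in $U_i/U_i$. Every element of $U_i/U_i$ is a power of $2$, a power of $5/3$, or of the form $(3^{k-b}5^b/2^a)^{\pm1}$ with $a\ge1$. None of the three numbers is of the first two kinds. Ratios of the third kind have $v_2\ne0$, which excludes $5$. They also have $v_2v_3\le0$, which excludes $6$ and $6/5$.

Since $y_3=6$ rather than $9$,
$$\sum_j\frac1{y_j}=\frac53-\frac19+\frac16=\frac{31}{18}.$$
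Finite truncations of the two sequences are therefore systems with values tending to
$$\frac4{15}\cdot\frac94\cdot\frac{31}{18}=\frac{31}{30}.$$
In particular $\lambda\ge31/30$.

Now let $Q$ be the primes in $(N/L,N]$ and $P$ the primes in $(5,N/L]$. We have $\sum_{q\in Q}1/q=o(1)$. So for fixed $x,y\ge1$,
$$\Psi(N/x;P)\sim\frac{N}{xZ(S)},\qquad \Psi(N/y;Q)\sim\frac N{yL}.$$
Apply Lemma 3 to a fixed truncation and let $N\to\infty$. Then let the length of the truncation tend to infinity. ∎

## 3. An upper bound for $\lambda$

**Proposition 4.** $\lambda\le2$.

*Proof.* Fix a system over $S$ and a real $t\ge1$. Let $\Gamma=\{(i,j):x_iy_j\le t\}$. We show that
$$|\Gamma|\le2\Psi(t;S).\tag{1}$$
Integrating (1) against $dt/t^2$ over $[1,\infty)$ gives $\sum_{i,j}1/(x_iy_j)\le2Z(S)$, as required.

We may assume that $\Gamma\ne\emptyset$. For $(i,j)\in\Gamma$, the product set $W_{ij}=U_iV_j$ has $ij$ elements and lies in $\langle S\rangle\cap[1,t]$.

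The set $W_{ij}$ is a union of $j$ dilates of $U_i$, and $W_{i'j'}$ is a union of $i'$ dilates of $V_{j'}$. By directness, a dilate of $U_i$ meets a dilate of $V_{j'}$ in at most one point. Together with the symmetric argument, this gives
$$|W_{ij}\cap W_{i'j'}|\le ii'\min(j/i,\ j'/i').\tag{2}$$

Let $f$ be the least nondecreasing concave function on $[0,\infty)$ with $f(0)=0$ and $f(j/i)\ge j$ for all $(i,j)\in\Gamma$. It is piecewise linear and eventually constant. Its corners are at points $\tau_k=j_k/i_k$ with $(i_k,j_k)\in\Gamma$ and $f(\tau_k)=j_k$. Thus $f(\tau)=\sum_kc_k\min(\tau,\tau_k)$ with $c_k>0$, and
$$I:=\int_0^\infty f'(\tau)^2\,d\tau=\sum_{k,l}c_kc_l\min(\tau_k,\tau_l)=\sum_kc_kj_k.$$
The function $g=\sum_k(c_k/i_k)\mathbf 1_{W_{i_kj_k}}$ satisfies $\sum_ng(n)=I$. By (2), it also satisfies $\sum_ng(n)^2\le I$. Cauchy–Schwarz now gives $\Psi(t;S)\ge I$.

If $(i,j)\in\Gamma$, $0<a\le i$ and $0<b\le j$, then monotonicity and concavity give
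$$f(b/a)\ge f(b/i)\ge(b/j)f(j/i)\ge b.$$
So the region $\{(a,b)\in(0,\infty)^2:b\le f(b/a)\}$ contains $|\Gamma|$ disjoint unit squares. We compute its area by substituting $\tau=b/a$, and then apply Hardy's inequality $\int(f/\tau)^2\le4\int f'^2$:
$$|\Gamma|\le\frac12\int_0^\infty\frac{f(\tau)^2}{\tau^2}\,d\tau\le2I.$$
This proves (1). ∎

## 4. Every large direct pair is controlled by a system

For a finite set $P$ of primes, let $G_P$ be the random element of $\langle P\rangle$ with $\Pr(G_P=m)=1/(mZ(P))$. The exponents of the primes in $G_P$ are independent geometric variables. Put
$$h_P(t)=e^{-t}\sum_{p\in P,\ p\le e^t}\log p\qquad(t\in\mathbb R).$$
By Chebyshev's estimate, $0\le h_P\ll1$. The next lemma is standard, but we include the proof.

**Lemma 5.** With absolute implied constants,
$$\Psi(y/d;P)\ll\frac{\log 2d}{d}\cdot\frac{yZ(P)}{\log2y}\qquad(y,d\ge1),\tag{3}$$
$$\Psi(y;P)=\frac{yZ(P)}{\log y}\left(\mathbb E\,h_P(\log y-\log G_P)+O\Big(\frac1{\log y}\Big)\right)\qquad(y\ge2).\tag{4}$$

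*Proof.* Summing $\log n=\sum_{p^k\mid n}\log p$ over $n\in\langle P\rangle\cap[1,y]$ gives
$$\Psi(y;P)\log y=\int_1^y\Psi(t;P)\frac{dt}t+\sum_{m\in\langle P\rangle}\ \sum_{\substack{p\in P,\ k\ge1\\ p^k\le y/m}}\log p.$$
The integral is at most $y$, and the double sum is $O(yZ(P))$ by Chebyshev's estimate. This gives (3) for $d=1$. The general case follows because $\log2y\ll\log(2d)\log(2y/d)$ for $1\le d\le y$, while $\Psi(y/d;P)=0$ for $d>y$.

By (3), the integral is in fact $O(yZ(P)/\log y)$. The same bound holds for the terms with $k\ge2$, which total $\sum_{p\in P,\,k\ge2}\Psi(y/p^k;P)\log p$. The terms with $k=1$ total $yZ(P)\,\mathbb E\,h_P(\log y-\log G_P)$. This proves (4). ∎

The following is an approximate converse to Lemma 3.

**Lemma 6.** For each $\varepsilon\in(0,1/2)$ there are a finite set $S$ of primes and a number $H$ with the following property. For every large $N$ there are a system over $S$ with all $x_i,y_j\le H$, and a partition $P\cup Q$ of the primes up to $N$ outside $S$, such that
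$$(1-\varepsilon)^4M(N)\le\sum_i\Psi(N/x_i;P)\sum_j\Psi(N/y_j;Q).$$

*Proof.* Let $(A,B)$ attain $M(N)$. By Theorem 1, $|A||B|\ge N^2/L$.

*Step 1: remove rarely used primes.* Choose $\eta_p$ proportional to $1/(p\log^2p)$, with $\sum_p\eta_p=\varepsilon$. While some prime $p$ divides at least one, but fewer than $\eta_p|A|$, of the remaining elements of $A$, delete those elements. Each prime is used at most once, so the resulting set $A_1$ has $|A_1|\ge(1-\varepsilon)|A|$.

Let $\mathcal P$ be the set of primes dividing some element of $A_1$. Each $p\in\mathcal P$ divides at least $\eta_p|A|$ elements of $A_1$. Define $B_1$ and $\mathcal Q$ from $B$ in the same way.

*Step 2: there are few common primes.* Let $R=\mathcal P\cap\mathcal Q$ and $R_k=R\cap[2^k,2^{k+1})$. Suppose that $|R_k|>2^{k/2}$ for some $k\ge1$, and take the largest such $k$. Mertens' theorem and the maximality of $k$ give $Z(R)\ll k$. Hence
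$$Z(\mathcal P)Z(\mathcal Q)=Z(\mathcal P\cup\mathcal Q)Z(R)\ll kL.$$

Count the triples $(p,m,n)$ with $p\in R_k$, $pm\in A_1$ and $pn\in B_1$. The pair $(m,n)$ determines $p$, since otherwise $(pm)(qn)=(qm)(pn)$ would contradict directness. Using (3), we obtain
$$\frac{|R_k|\,|A||B|}{4^kk^4}\ll_\varepsilon\Psi(N/2^k;\mathcal P)\,\Psi(N/2^k;\mathcal Q)\ll\frac{k^3N^2}{4^kL}.$$
Thus $2^{k/2}<|R_k|\ll_\varepsilon k^7$, which bounds $k$ in terms of $\varepsilon$. So in all cases
$$|R_k|\ll_\varepsilon2^{k/2}\ \text{ for every }k,\qquad Z(\mathcal P)Z(\mathcal Q)\ll_\varepsilon L.\tag{5}$$

*Step 3: remove large common primes and large smooth parts.* We have $|A_1||B_1|\ge N^2/(4L)$, and (3) gives $|B_1|\ll NZ(\mathcal Q)/L$. By (5),
$$|A_1|\gg N/Z(\mathcal Q)\gg_\varepsilon NZ(\mathcal P)/L.$$
At most $\Psi(N/d;\mathcal P)$ elements of $A_1$ are divisible by $d$. By (3), they form a proportion $O_\varepsilon(\log(2d)/d)$ of $A_1$. The same holds for $B_1$.

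By (5), we can choose $K=K(\varepsilon)$ so that at most a proportion $\varepsilon/2$ of either set has a prime factor in $R\cap(K,\infty)$. Let $S$ be the set of primes up to $K$. The series $\sum_{d\in\langle S\rangle}\log(2d)/d$ converges. So we can choose $H=H(\varepsilon)$ such that at most a proportion $\varepsilon/2$ of either set has a divisor in $\langle S\rangle\cap(H,\infty)$.

Delete all these elements. The remaining sets $A',B'$ satisfy $|A'||B'|\ge(1-\varepsilon)^4M(N)$.

*Step 4: extract the system.* Let $P$ be the set of primes above $K$ dividing some element of $A'$, and let $Q$ consist of the other primes in $(K,N]$. Every element of $A'$ is uniquely $mu$ with $m\in\langle P\rangle$ and $u\in\langle S\rangle$, and then $u\le H$. The same holds for $B'$ with $Q$ in place of $P$.

For $m\in\langle P\rangle$ put $A'_m=\{u\in\langle S\rangle:mu\in A'\}$. For $1\le i\le\max_m|A'_m|$, choose $U_i$ with least maximum among all $i$-element subsets of the sets $A'_m$. Define $V_j$ from $B'$ likewise.

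The maxima are increasing and at most $H$. Each pair $(U_i,V_j)$ is direct, because $U_i$ has a dilate in $A$ and $V_j$ has a dilate in $B$. Finally, $|A'_m|\ge i$ implies $mx_i\le N$. Hence $|A'|\le\sum_i\Psi(N/x_i;P)$, and similarly for $B'$. ∎

## 5. Partitions of the primes

### 5.1 The continuous problem

The only possible atom of $X_E$ is at $0$, and $\Pr(X_E=0)=\exp(-\int_Eds/s)$. Indeed, for each $\delta>0$, the variable $X_E$ has a density conditionally on there being a point in $E\cap(\delta,\infty)$.

If $E,F\in\mathcal E$ partition $(0,1]$, then by independence
$$\varphi_E(1)\varphi_F(1)\le\Pr(X_E<1,\ X_F<1)\le\Pr(X_{(0,1]}<2)=e^{-\gamma}(3-2\log2).$$
For $E=(0,1-\delta]$ and $F=(1-\delta,1]$ we have $\varphi_F(1)\ge1-\delta$, while $\varphi_E(1)=\Pr(\delta\le X_E<1)\to e^{-\gamma}$ as $\delta\to0$. Thus
$$1\le\kappa\le3-2\log2.\tag{6}$$

The event $t-X_E\in E$ forces $X_E<t$, so $\varphi_E(t)\le\varphi_{E\cap(0,t]}(t)$. Also, the Poisson process is invariant under dilation. Therefore, if $E,F\in\mathcal E$ partition $(0,T]$, then
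$$\varphi_E(t)\varphi_F(t)\le e^{-\gamma}\kappa\qquad(0<t\le T).\tag{7}$$

We need a version of (7) in which the two arguments differ and an initial interval is missing.

**Lemma 7.** Fix $\sigma,D>0$. As $T\to\infty$, uniformly over partitions of $(\sigma,T]$ into $E,F\in\mathcal E$ and over $a,b\in[0,D]$,
$$\varphi_E(T-a)\,\varphi_F(T-b)\le e^{-\gamma}\kappa+o(1).$$

*Proof.* For each integer $n\in[\sigma,T-1]$, one of $E,F$ occupies at least half of $(n,n+1]$. By symmetry we may assume that the set $\mathcal N$ of those $n$ for which $E$ does so satisfies $\sum_{n\in\mathcal N}1/n\ge\frac12\log T-O_\sigma(1)$. We claim that, for every fixed $D'$,
$$\sup_{t\in\mathbb R,\ |d|\le D'}|\varphi_E(t)-\varphi_E(t-d)|=o(1).\tag{8}$$
It suffices to show that the total variation distance between $X_E$ and $X_E+d$ is $o(1)$.

For $n\in\mathcal N$, the number of points in $E\cap(n,n+1]$ is Poisson with mean between $1/(4n)$ and $1/n$. It equals $1$ with probability at least $1/(4en)$, independently for different $n$. So the number $r$ of such singly occupied sets tends to infinity in probability, uniformly in $E$.

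Condition on which of these sets are singly occupied, and on all points outside them. Then $X_E$ is a constant plus $Y_1+\dots+Y_r$. The $Y_l$ are independent, and each is supported in a unit interval and has density at most $4$.

Let $\chi_l$ be the characteristic function of $Y_l$, and let $Y_l'$ be an independent copy. Then
$$1-|\chi_l(\theta)|^2=\mathbb E\big(1-\cos\theta(Y_l-Y_l')\big).$$
The difference $Y_l-Y_l'$ lies in $[-1,1]$ and has density at most $4$. For small $\delta>0$, the set of $u\in[-1,1]$ with $\operatorname{dist}(\theta u,2\pi\mathbb Z)<\delta\min(|\theta|,1)$ has measure $O(\delta)$. Taking $\delta$ to be a small absolute constant, we get
$$|\chi_l(\theta)|^2\le\exp(-c_0\min(\theta^2,1))$$
for an absolute $c_0>0$. Also $\int|\chi_1|^2\le8\pi$ by Plancherel's theorem.

Let $f$ be the density of $Y_1+\dots+Y_r$. By Plancherel's theorem again,
$$\|f-f(\cdot-d)\|_2^2\ll d^2\int_{-1}^1\theta^2e^{-c_0r\theta^2}\,d\theta+e^{-c_0(r-1)}\ll_{D'}r^{-3/2}.$$
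This difference is supported in an interval of length $r+D'$. By Cauchy–Schwarz, its $L^1$ norm is $O_{D'}(r^{-1/4})$. Averaging over the conditioning proves (8).

Now put $E^*=E\cup(0,\sigma]$. The variable $X_{(0,\sigma]}$ is almost surely finite, is independent of $X_E$, and has a law that does not depend on $T$. By (8),
$$\varphi_{E^*}(T-b)\ge\mathbb E\,\varphi_E(T-b-X_{(0,\sigma]})=\varphi_E(T-a)+o(1).$$
Apply (7) to $E^*$ and $F$ with $t=T-b$. ∎

### 5.2 Transfer to the primes

**Proposition 8.** Fix a finite set $S$ of primes and $H\ge1$. Consider partitions $P\cup Q$ of the primes up to $N$ outside $S$, and put
$$\Delta(x,y)=\frac{xy\,Z(S)L}{N^2}\,\Psi(N/x;P)\,\Psi(N/y;Q).$$

1. For each $\kappa'<\kappa$ and every large $N$, some partition has $\Delta(x,y)\ge\kappa'$ for all integers $1\le x,y\le H$.
2. Uniformly over all partitions and all integers $1\le x,y\le H$, we have $\Delta(x,y)\le\kappa+o(1)$.

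*Proof.* Put $\Phi_P(x)=\mathbb E\,h_P(L-\log x-\log G_P)$. Mertens' theorem gives $Z(P)Z(Q)Z(S)\sim e^\gamma L$. By (4), uniformly,
$$\Delta(x,y)=e^\gamma\Phi_P(x)\Phi_Q(y)+o(1).\tag{9}$$

**Part 1.** Choose a partition of $(0,1]$ into $E,F\in\mathcal E$ with $e^\gamma\varphi_E(1)\varphi_F(1)>\kappa'$. Let $P=\{p\notin S:(\log p)/L\in E\}$, and define $Q$ from $F$ likewise. By (9) and symmetry, it suffices to show that $\liminf\Phi_P(x)\ge\varphi_E(1)$ for fixed $x\ge1$.

For fixed $u\ge0$, Mertens' estimate $\sum_{p\le y}(\log p)/p=\log y+O(1)$ gives
$$\log\mathbb E\,G_P^{-u/L}=-\sum_{p\in P}\frac{1-p^{-u/L}}p+O(u/L)\longrightarrow-\int_E(1-e^{-us})\frac{ds}s=\log\mathbb E\,e^{-uX_E}.$$
So $(\log G_P)/L\to X_E$ in distribution. Also $\Pr(G_P=1)=1/Z(P)\to\Pr(X_E=0)$.

By the prime number theorem, $h_P(Lt-\log x)\to1$ uniformly for $t$ in compact subsets of the interior $E^\circ\subseteq(0,1)$. This convergence also holds at $t=1$ if $1\in E$, because $E$ then contains an interval $(a,1]$. Treating the event $G_P=1$ separately, and using $h_P\ge0$, we obtain
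$$\liminf\Phi_P(x)\ge\Pr(1-X_E\in E^\circ)+\mathbf 1_E(1)\Pr(X_E=0)=\varphi_E(1).$$
The last equality holds because $E\setminus E^\circ$ is finite and $X_E$ has no nonzero atom.

**Part 2.** We replace each prime by a short interval. Put
$$s_p=e^{-\gamma}\prod_{q\le p}(1-1/q)^{-1},\qquad J_p=\big((1-1/p)s_p,\ s_p\big],$$
where $q$ runs over primes. Consecutive primes give adjacent intervals, and $\int_{J_p}ds/s=-\log(1-1/p)$. The prime number theorem with error term gives $s_p=\log p+O(1/\log p)$. Hence
$$s=\log p+O(1/\log p)\qquad(s\in J_p).\tag{10}$$

Fix a large prime $z$ exceeding every element of $S$. Below, the constants in $O(1/\log z)$ are absolute, and $o(1)$ refers to $N\to\infty$ with $z$ fixed. Put
$$P_0=P\cap[1,z],\qquad P_1=P\setminus P_0,\qquad E=\bigcup_{p\in P_1}J_p,\qquad F=\bigcup_{p\in Q,\ p>z}J_p.$$
Then $E$ and $F$ partition $(s_z,T]$, where $T=L+o(1)$. We compare $\Phi_P$ with $\varphi_E$ in three steps.

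(a) We have $h_P=h_{P_0}+h_{P_1}$. By (3), the contribution of $h_{P_0}$ to $\Phi_P(x)$ is
$$\frac{x}{NZ(P)}\sum_{p\in P_0}\Psi\big(N/(xp);P\big)\log p=o(1).$$

(b) Let $\xi_0$ be an independent exponential variable of mean $1$, and put
$$g(t)=\Pr(t-\xi_0\in E)=\int_{E\cap(-\infty,t]}e^{s-t}\,ds.$$
This function takes values in $[0,1]$. It is $1$-Lipschitz, since $g'=\mathbf 1_E-g$ almost everywhere.

By (10), $\int_{J_p}e^s\,ds=(1+O(1/\log z))\log p$ for $p>z$. If the conditions $\log p\le t$ and $s\le t$ disagree for some $s\in J_p$ with $p>z$, then $|\log p-t|\ll1/\log z$. By the prime number theorem, the sum of $\log p$ over such primes is $O(e^t/\log z)$. Consequently
$$h_{P_1}(t)=g(t)+O(1/\log z)\qquad\text{for all real }t.$$

(c) We may write $G_P=G_{P_0}G_{P_1}$ with independent factors. For $p\in P_1$, let $n_p$ be the number of Poisson points in $J_p$. Both $n_p$ and $v_p(G_{P_1})$ equal $0$ with probability $1-1/p$, and equal $1$ with probability $1/p+O(1/p^2)$.

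Couple them independently for each $p$, so that they all agree outside an event of probability $O(1/z)$. When they all agree, (10) gives
$$|\log G_{P_1}-X_E|\ll\sum_{p\in P_1}\frac{n_p}{\log p}.$$
The right side has expectation $O\big(\sum_{p>z}1/(p\log p)\big)=O(1/\log z)$.

Combining (a), (b) and (c) with the Lipschitz property of $g$ gives
$$\begin{aligned}\Phi_P(x)&=\mathbb E\,g(T-\log x-\log G_{P_0}-X_E)+O(1/\log z)+o(1)\\&=\mathbb E\,\varphi_E(T-\xi)+O(1/\log z)+o(1),\end{aligned}$$
where $\xi=\log x+\log G_{P_0}+\xi_0\ge0$.

The mean of $\xi$ is bounded in terms of $z$ and $H$. So there is $D=D(z,H)$ with $\Pr(\xi>D)\le1/\log z$, and
$$\Phi_P(x)\le\sup_{0\le a\le D}\varphi_E(T-a)+O(1/\log z)+o(1).$$
The same bound holds for $\Phi_Q(y)$ with $F$ in place of $E$. Lemma 7 and (9) now give
$$\Delta(x,y)\le\kappa+O(1/\log z)+o(1),$$
uniformly in the partition. Let $N\to\infty$ and then $z\to\infty$. ∎

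## 6. Proof of Theorem 2

The bounds on $\lambda$ were proved in Section 2 and Proposition 4. The bounds on $\kappa$ are (6).

Fix a system of value $w$ and a number $\kappa'<\kappa$. Lemma 3 and part 1 of Proposition 8 give $M(N)\ge w\kappa'N^2/L$ for all large $N$. Hence
$$\liminf_{N\to\infty}M(N)L/N^2\ge\lambda\kappa.$$

Conversely, fix $\varepsilon\in(0,1/2)$ and apply Lemma 6. The set $S$ and the bound $H$ do not depend on $N$. So part 2 of Proposition 8 gives
$$(1-\varepsilon)^4M(N)\le(\kappa+o(1))\frac{N^2}{L}\cdot\frac1{Z(S)}\sum_i\frac1{x_i}\sum_j\frac1{y_j}\le(\lambda\kappa+o(1))\frac{N^2}L.$$
Letting $N\to\infty$ and then $\varepsilon\to0$ gives $\limsup M(N)L/N^2\le\lambda\kappa$. Finally, $\lambda\kappa\le6-4\log2<3.23$. ∎

**Remark.** Proposition 8 with $S=\emptyset$ and $H=1$ gives $\kappa$ an arithmetic meaning. If every element of $A$ is required to be coprime to every element of $B$, the maximum of $|A||B|$ is $(\kappa+o(1))N^2/\log N$. I do not know whether $\kappa=1$, that is, whether the Erdős–Szemerédi conjecture holds for such pairs.
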